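# Local Criteria for Adelic Surjectivity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We show that the reductions of a principally polarized abelian variety at finitely many places can force its $p$-adic representation to have image containing $Sp_{2d}(\mathbb Z_p)$ for every odd prime $p$. The criterion involves neither the height, nor the ground number field, nor the remaining places. For every $d\ge3$ we obtain a congruence class of curves of genus $d$ over $\mathbb Q$ all of whose Jacobians have adelic image $GSp_{2d}(\widehat{\mathbb Z})$. For every $d\ge4$ we give explicit hyperelliptic Jacobians whose $p$-adic representations are surjective for all odd $p$.

*Mathematics Subject Classification*: 11F80, 11G10, 11G30, 20G40.

## §1. Introduction

Throughout, $d\ge3$ is an integer and $A$ is a principally polarized abelian variety of dimension $d$ over a number field $E$. We write
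$$\rho_{A,p}:\mathrm{Gal}(E)\to GSp_{2d}(\mathbb Z_p),\qquad \rho_A:\mathrm{Gal}(E)\to GSp_{2d}(\widehat{\mathbb Z})$$
for the representations of the absolute Galois group on the Tate module $T_p(A)$ and on $\prod_pT_p(A)$. The multiplier of $\rho_A$ is the cyclotomic character. So for $E=\mathbb Q$, the map $\rho_A$ is onto as soon as its image contains $Sp_{2d}(\widehat{\mathbb Z})$.

Let $v$ be a finite place of $E$, with residue field $k(v)$ of characteristic $q(v)$. Let $I_v\subset D_v$ be inertia and decomposition groups. Over a finite Galois extension of $E_v$ the variety $A$ becomes semistable. The identity component of its geometric special fibre is then an extension of an abelian variety $B_v$ by a torus, whose character group we call $X_v$. Let $m_v:X_v\times X_v\to\mathbb Q$ be the monodromy pairing divided by the ramification index of the extension.

**1.1. The problem.** For a fixed $A$ and $p\gg0$, the Mumford–Tate conjecture controls the image of $\rho_{A,p}$ (see [5], [21]). A proof of that conjecture has recently been announced [19]; we do not use it. What remains is *uniformity*: to control all primes $p$ at once while $A$ varies. Serre's question on this [20] is open even for elliptic curves over $\mathbb Q$.

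Here is what is known about surjectivity when $d\ge3$.

- Vasiu [21] reduced surjectivity of $\rho_{A,p}$ to surjectivity mod $p$, also for $p=2$. For one prime $p$, it can therefore be forced by finitely many congruences on $A$.
- Zywina [22] found a Jacobian of dimension $3$ over $\mathbb Q$ with $\rho_A$ onto.
- Landesman, Swaminathan, Tao and Xu [14] proved that such Jacobians exist for all $d\ge3$, and have density one in suitable families. Their proof uses the large sieve and the Masser–Wüstholz estimates, which depend on the height.
- The closest work to ours is by Anni and Dokchitser [1]. They give explicit hyperelliptic curves over $\mathbb Q$ with $\rho_{A,p}$ onto for all odd $p$. They need a strong form of Goldbach's conjecture for $2d+2$, which fails for $d=4,5,7,13$. Besides congruences, they need a condition at every other prime.

Frobenius elements alone cannot give a criterion valid for all $p$. Indeed, there are infinitely many $p$ modulo which finitely many given Frobenius polynomials all split. So we use bad reduction.

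**1.2. The criterion.** We single out four kinds of places.

**Type W.** We have $q(v)=2$, and $X_v\otimes\mathbb Q$ is the sum of $d$ pairwise distinct characters $I_v\to\{\pm1\}$, permuted transitively by $D_v$.

**Type N.** The variety $A$ is semistable at $v$, the rank of $X_v$ is $1$, and $\det m_v=1$.

**Type Y.** The variety $A$ is semistable at $v$, no prime factor of $\det m_v$ exceeds $2d+1$, and Frobenius acts on $X_v$ with odd order and trace $-1$.

**Type C$_\ell$**, for an odd prime $\ell\le2d+1$. The integer $|k(v)|$ is odd and is a primitive root mod $\ell$. The group $I_v$ acts on $B_v$ through a cyclic group of order $2\ell$, whose generators have characteristic polynomial $\Phi_\ell(-x)$. The group $D_v$ acts trivially on $X_v$, and $m_v$ is integral of determinant $1$.

Here $\Phi_\ell$ is the cyclotomic polynomial, so $\dim B_v=(\ell-1)/2$ in type C$_\ell$. By *all the types* we mean W, N, Y and C$_\ell$ for every odd prime $\ell\le 2d+1$.

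**1.2.1. Theorem.** **(a)** *Let $p$ be an odd prime. If $A$ has places of all the types, none of them above $p$, then $\mathrm{Im}(\rho_{A,p})\supset Sp_{2d}(\mathbb Z_p)$.*

**(b)** *Suppose that $A$ has a place of type W and, for each other type, two places of that type with distinct residue characteristics. Then the image of $\prod_{p>2}\rho_{A,p}$ contains $\prod_{p>2}Sp_{2d}(\mathbb Z_p)$. If moreover $\rho_{A,2}$ is surjective mod $2$, then $\mathrm{Im}(\rho_A)\supset Sp_{2d}(\widehat{\mathbb Z})$.*

**1.3. Applications.** Let $s\in\{0,1\}$ be congruent to $d$ mod $2$, and put $e:=(d+2-3s)/2$. Let $\mathcal V$ be the affine space over $\mathbb Z$ of polynomials
$$F=a_0(x)y^3+a_1(x)y^2+a_2(x)y+a_3(x),\qquad \deg a_i\le e+is.$$
Such an $F$ defines a curve $C_F$ on the Hirzebruch surface of index $s$. If $C_F$ is smooth, it has genus $d$, and we write $J_F$ for its Jacobian.

**1.3.1. Theorem.** *There are an integer $M\ge1$ and $F_0\in\mathcal V(\mathbb Z)$ with the following property. Let $E$ be any number field and let $F\in\mathcal V(E)$. Suppose that for each prime $q\mid M$, some embedding $E\hookrightarrow\mathbb Q_q$ sends $F$ into $F_0+M\mathcal V(\mathbb Z_q)$. Then $C_F$ is smooth and $\mathrm{Im}(\rho_{J_F})\supset Sp_{2d}(\widehat{\mathbb Z})$.*

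*In particular, $\mathrm{Im}(\rho_{J_F})=GSp_{2d}(\widehat{\mathbb Z})$ for every $F\in\mathcal V(\mathbb Z)$ with $F\equiv F_0 \pmod M$. One can take $M$ prime to any given odd integer.*

**1.3.2. Corollary.** **(a)** *There is a family of curves of genus $d$ over an open subscheme of an affine space over $\mathbb Q$ with the following properties. The base contains all rational points of the affine space. The family dominates the moduli space of trigonal curves. The Jacobian of every rational fibre has adelic image $GSp_{2d}(\widehat{\mathbb Z})$.*

**(b)** *Consider the curves of genus $d$ over number fields that have good reduction outside $M$ and whose Jacobians have adelic image containing $Sp_{2d}(\widehat{\mathbb Z})$. They are Zariski dense in the moduli space of curves.*

Thus in (a) there is no exceptional fibre and no exceptional prime. The explicit hyperelliptic curves are in Theorem 4.1.1.

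**1.4. Method and scope.** Deducing large image from a transvection, irreducibility and primitivity is the method of Hall [10] and of [1]. Using a supercuspidal place to get irreducibility mod $p$ is familiar from Khare, Larsen and Savin [12]. We add two ingredients.

- Type W is a wildly ramified degeneration. It exists on hyperelliptic curves of every genus, and it replaces Goldbach's conjecture.
- Types C$_\ell$ and Y prove primitivity locally. They replace Minkowski's theorem, and with it the conditions at all other primes.

We do not settle the uniformity question itself: our results hold on an adelic open set of small measure. Also, the class $F_0$ is obtained by approximation and not by a closed formula.

The group theory is in §2. We prove 1.2.1 in §3 and construct the curves in §4.

## §2. Subgroups of symplectic groups

**2.1. Conventions.** Until 2.5, let $p$ be an odd prime and let $(V,\psi)$ be a symplectic space of dimension $2d$ over $\mathbb F_p$. A *transvection* with *centre* $\delta\ne0$ is a map $x\mapsto x+c\,\psi(x,\delta)\delta$ with $c\neq0$.

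Let $m<d$ be a divisor of $d$. An *$m$-frame* is an orthogonal decomposition $V=V_1\perp\dots\perp V_{d/m}$ into *blocks* of dimension $2m$. A subgroup of $GSp(V)$ *preserves* the frame if it permutes the blocks, not necessarily transitively.

**2.2. Proposition.** *Let $\Gamma\subset GSp(V)$ be a subgroup containing a transvection. Suppose that every $\Gamma$-stable subspace has dimension $0$, $d$ or $2d$. Suppose also that $\Gamma$ stabilizes no Lagrangian and preserves no frame. Then $\Gamma\supset Sp(V)$.*

*Proof.* Let $U$ be a stable subspace of dimension $d$. Then $U\cap U^\perp$ is stable, so it is $U$ or $0$. Thus $U$ is Lagrangian or $U\perp U^\perp$ is a frame. Both are excluded, so $\Gamma$ is irreducible.

Let $\Delta$ be the set of centres of the transvections in $\Gamma$. It spans $V$. Join two elements of $\Delta$ by an edge when they are not orthogonal. The spans of the connected components are pairwise orthogonal and have sum $V$. So they are nondegenerate and their sum is direct. By irreducibility $\Gamma$ permutes them transitively. As $\Gamma$ preserves no frame, $\Delta$ is connected.

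Let $R\subset Sp(V)$ be generated by the transvections in $\Gamma$. A nonzero $R$-stable subspace fails to be orthogonal to some $\delta\in\Delta$. So it contains $\delta$, and then all of $\Delta$. Hence $R$ is irreducible. As $\mathbb F_p$ is a prime field, each transvection generates a full root subgroup. McLaughlin's theorem [15] says that, over a field with more than two elements, an irreducible subgroup of $SL(V)$ generated by root subgroups is $SL(V)$ or a symplectic group. So $R=Sp(V)$. $\square$

**2.3. Lemma.** *Let $\ell$ be an odd prime and let $n$ be an odd primitive root mod $\ell$. Let $\gamma\in Sp(V)$ and $\varphi\in GSp(V)$ satisfy $\varphi\gamma\varphi^{-1}=\gamma^n$, and put $D:=\langle\gamma,\varphi\rangle$. Suppose that $V=U\perp T$ is a $D$-stable decomposition such that:*

**(i)** *$U\cong\mathbb F_p[x]/(\Phi_\ell(-x))$, with $\gamma$ acting as $x$;*

**(ii)** *$(\gamma-1)^2T=0$, and $\varphi$ acts trivially on $T/(\gamma-1)T$.*

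*Then the following hold.*

**(a)** *If $p\ne\ell$, then $D$ stabilizes no Lagrangian.*

**(b)** *If $\ell\ge5$ and $D$ preserves an $m$-frame, then $2m\ge\ell-1$ or $2m\mid\ell-1$.*

**(c)** *If $\ell\ge5$ and $D$ preserves a $1$-frame, then $p\equiv\pm1\pmod\ell$.*

*Proof.* As $\Phi_\ell(-1)=1$, the projections onto $U$ and $T$ are polynomials in $\gamma$.

If $p=\ell$, then $\gamma|_U$ is a single Jordan block of size $p-1$ with eigenvalue $-1$. If $p\ne\ell$, the eigenvalues of $\gamma|_U$ are the $\ell-1$ distinct elements $-\zeta$, with $\zeta$ of order $\ell$. In that case $\varphi$ permutes the eigenlines transitively, so $U$ is an irreducible $D$-module. A stable Lagrangian would meet $U$ in a Lagrangian of $U$. This proves (a).

Now let $\ell\ge5$ and let $D$ preserve an $m$-frame. We first show that $\gamma$ fixes each block. Suppose instead that some orbit of blocks under $\gamma$ has length $t>1$. Its span $V'$ is a direct summand of the $\mathbb F_p[\gamma]$-module $V$, and is induced from $\mathbb F_p[\gamma^t]$. So the minimal polynomial of $\gamma$ on $V'$ has the form $P(x^t)$. It divides
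$$Q(x):=\Phi_\ell(-x)(x-1)^2.$$
Let $r$ be a prime factor of $t$. Then $x^r-c$ divides $Q$ for some $c\in\overline{\mathbb F}_p^{\times}$. There are three cases.

- If $r=p$, then $Q$ has a root of multiplicity at least $p$. This is false.
- If $r\ne p$ is odd, the roots of $Q$ contain a coset of $\mu_r$. This coset cannot contain $1$, as the other roots have even order. So it lies in $-\mu_\ell$. This forces $r=\ell$ and makes $-1$ a root of $Q$, which is false as $\ell\ne p$.
- If $r=2$, then $Q$ has two opposite roots. They must be $1$ and $-1$, so $p=\ell$. The $(-1)$-part of $V'$ is a nonzero direct summand of $U$, hence equals $U$. So $-1$ is a root of the even polynomial $P(x^t)$ with multiplicity $\ell-1\ge4$, while $1$ has multiplicity at most $2$. This is impossible.

So $\gamma$ fixes each block $V_i$. Hence $V_i=U_i\oplus T_i$, where $U_i:=U\cap V_i$ and $T_i:=T\cap V_i$.

If $p=\ell$, then $U$ is indecomposable and lies in one block. So $2m\ge\ell-1\ge4$, and (b) and (c) hold.

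Let $p\ne\ell$. As $U$ is irreducible, the blocks with $U_i\ne0$ form a single orbit under $\varphi$, say of length $u$. If $u=1$, then $2m\ge\ell-1$. If $u>1$, then for these $i$ the map $\varphi$ sends the summand $T_i/(\gamma-1)T_i$ of $T/(\gamma-1)T$ into a different summand. By (ii) this summand is zero, so $T_i=0$. Thus $\ell-1=2mu$, which proves (b).

Finally let $m=1$. On a block with $U_i\ne0$, the element $\gamma$ has determinant $1$, so its eigenvalues are $-\zeta$ and $-\zeta^{-1}$. Hence $\zeta+\zeta^{-1}\in\mathbb F_p$. This proves (c). $\square$

**2.4. Lemma.** *Let $p>2d+1$. Let $\gamma=1+N\in Sp(V)$ with $N^2=0$, and let $\varphi\in GSp(V)$ normalize $\langle\gamma\rangle$. Equip $Z:=V/\mathrm{Ker}(N)$ with the nondegenerate symmetric form $\psi(x,Ny)$. Suppose that $\varphi$ acts on $Z$ as an isometry of odd order and trace $-1$. Then $\langle\gamma,\varphi\rangle$ preserves no $1$-frame.*

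*Proof.* Suppose that it preserves one. As $\gamma^p=1$ and $p>d$, the element $\gamma$ fixes each block. So $Z$ is the orthogonal direct sum of the images of the blocks, each of dimension at most $1$. The lines so obtained are permuted by $\varphi$. On a line that it fixes, $\varphi$ is an isometry of odd order, hence the identity. So the trace of $\varphi$ is the number of fixed lines. This number lies in $\{0,\dots,d\}$ and is not $-1$ mod $p$. $\square$

**2.5. Lemma.** *Let $\mathcal P$ be a set of primes, possibly containing $2$. Let $K$ be a closed subgroup of $\prod_{p\in\mathcal P}GSp_{2d}(\mathbb Z_p)$ whose image mod $p$ contains $Sp_{2d}(\mathbb F_p)$ for each $p\in\mathcal P$. Then $K\supset\prod_{p\in\mathcal P}Sp_{2d}(\mathbb Z_p)$.*

*Proof.* As $d\ge3$, the group $Sp_{2d}(\mathbb F_p)$ is perfect and is simple modulo its centre. Moreover, no proper closed subgroup of $Sp_{2d}(\mathbb Z_p)$ maps onto it [21, Theorem 2.2.5].

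So the closed commutator subgroup $K'$ of $K$ maps onto each $Sp_{2d}(\mathbb Z_p)$. It also follows that $PSp_{2d}(\mathbb F_p)$ is the only finite simple quotient of $Sp_{2d}(\mathbb Z_p)$. These simple groups have distinct orders for distinct $p$. By Goursat's lemma and induction, $K'$ maps onto every finite subproduct. Being closed, it is the whole product. $\square$

## §3. Application to $\rho_{A,p}$

**3.1. A review.** We use the following facts from [9, Exp. IX]. For $p\ne q(v)$, the module $T_p(A)$ has a $D_v$-stable filtration whose graded pieces, from bottom to top, are
$$\mathrm{Hom}(X_v,\mathbb Z_p(1)),\qquad T_p(B_v),\qquad X_v\otimes\mathbb Z_p.$$
The group $D_v$ preserves $m_v$. Let $t_p:I_v\twoheadrightarrow\mathbb Z_p(1)$ be the tame character. If $\sigma\in I_v$ acts trivially on $X_v$ and on $B_v$, then $\sigma-1$ is the composite
$$T_p(A)\to X_v\otimes\mathbb Z_p\xrightarrow{\ t_p(\sigma)m_v\ }\mathrm{Hom}(X_v,\mathbb Z_p(1))\to T_p(A).\tag{1}$$
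If $A$ is semistable at $v$, this applies to all $\sigma\in I_v$.

So in types N, Y and C$_\ell$ the wild inertia acts trivially. We then write $\gamma$ for a generator of tame inertia and $\varphi$ for a Frobenius lift. They satisfy $\varphi\gamma\varphi^{-1}=\gamma^{|k(v)|}$.

**3.2. Proposition.** *Let $p\ne q(v)$ be an odd prime and let $V:=A[p]$.*

**(a)** *In type W, every $D_v$-stable subspace of $V$ has dimension $0$, $d$ or $2d$.*

**(b)** *In type N, the element $\gamma$ acts on $V$ as a transvection.*

**(c)** *In type Y, with $p>2d+1$, the hypotheses of 2.4 hold.*

**(d)** *In type C$_\ell$, the hypotheses of 2.3 hold.*

*Proof.* (a) The $d$ characters stay distinct mod $p$, and $D_v$ permutes their eigenlines transitively. So $X_v/pX_v$ is irreducible, and so is its twisted dual. As $B_v=0$, these are the two composition factors of $V$.

(b) This follows from (1).

(c) The pairing $m_v$ is nondegenerate mod $p$. By (1) we have $Z=X_v/pX_v$, and the form on $Z$ is a nonzero multiple of $m_v$.

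(d) On $T_p(A)$, the characteristic polynomial of $\gamma$ is $\Phi_\ell(-x)(x-1)^{2d-\ell+1}$. The two factors are coprime mod $p$, so they give an orthogonal decomposition $T_p(A)=\widetilde U\perp\widetilde T$. It is $\varphi$-stable, as $|k(v)|$ is prime to $2\ell$.

The ring $\mathbb Z_p[x]/(\Phi_\ell(-x))$ is a product of discrete valuation rings, and $\widetilde U$ is torsion free of rank one over each factor. This gives 2.3 (i).

The module $\widetilde T$ is an extension of $X_v\otimes\mathbb Z_p$ by $\mathrm{Hom}(X_v,\mathbb Z_p(1))$, and $\gamma$ is trivial on both. So on $\widetilde T$ we have $(\gamma-1)^2=0$ and $\gamma^{2\ell}-1=2\ell(\gamma-1)$. Applying (1) to $\gamma^{2\ell}$ and dividing by $2\ell$, we see that $\gamma-1$ is given on $\widetilde T$ by $t_p(\gamma)m_v$. As $m_v$ is unimodular, $\widetilde T/(\gamma-1)\widetilde T=X_v\otimes\mathbb Z_p$. On this quotient $\varphi$ is trivial, which gives 2.3 (ii). $\square$

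**3.3. Proof of 1.2.1.** By 2.5, it suffices to show in the situation of (a) that the image $\Gamma$ of $\mathrm{Gal}(E)$ in $GSp(A[p])$ contains $Sp(A[p])$. We check the hypotheses of 2.2.

The transvection and the condition on dimensions come from 3.2 (b) and (a). One of $\ell=3$, $\ell=5$ differs from $p$. So by 2.3 (a), the group $\Gamma$ stabilizes no Lagrangian.

Suppose that $\Gamma$ preserves an $m$-frame with $m\ge2$. By Bertrand's postulate there is a prime $\ell$ with $2m+1<\ell<4m$. As $m\le d/2$, we have $\ell<2d$, so $A$ has a place of type C$_\ell$. But $2m<\ell-1<4m$, contrary to 2.3 (b).

Suppose that $\Gamma$ preserves a $1$-frame. By 2.3 (c), we have $p\equiv\pm1\pmod\ell$ for every prime $\ell$ with $5\le\ell\le2d+1$. So $p$ is none of these primes, and $\ell=5$ shows that $p\ne3$. Hence $p>2d+1$. Now the place of type Y contradicts 2.4. $\square$

## §4. Examples

For a Jacobian, the data of 1.2 are read off from the stable reduction of the curve [4, Ch. 9], [9, Exp. IX, §12]. The lattice $X_v$ is the first homology of the dual graph. The pairing $m_v$ is obtained by giving each edge the thickness of its node, and $B_v$ is the Jacobian of the normalization.

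**4.1. Hyperelliptic curves.** Let $f\in\mathbb Z_q[x]$ be separable of degree $2d+1$ or $2d+2$. We consider the following congruences.

**(W)** $q=2$ and $f\equiv(1+2x)h(x)^2\pmod{32}$. Here $h$ is monic of degree $d$ and irreducible mod $2$.

**(N)** $q>2d+1$ and $f\equiv(x^2-q)\prod_{i=1}^{2d}(x-i)\pmod{q^2}$.

**(Y)** $d\ge4$, $q>2d+1$ and $f\equiv h(x)^2-q\pmod{q^2}$. Here $h$ is monic of degree $d+1$. Mod $q$, it is irreducible if $d$ is even, and it is a product of two distinct irreducible polynomials of degrees $3$ and $d-2$ if $d$ is odd.

**(C$_\ell$)** $q>2d+1$ is a primitive root mod $\ell$, and
$$f\equiv(x^\ell-q)\prod_{i=1}^{r}\bigl((x-i^2)^2-q\bigr)\pmod{q^2},\qquad r:=d-\tfrac{\ell-1}2.$$

**4.1.1. Theorem.** *Let $d\ge4$. Let $f\in\mathbb Z[x]$ have degree $2d+2$ and satisfy (W). Suppose that it satisfies each of (N), (Y) and (C$_\ell$), for all odd primes $\ell\le2d+1$, at two distinct primes $q$. Then the Jacobian $A$ of $y^2=f(x)$ has $\mathrm{Im}(\rho_{A,p})=GSp_{2d}(\mathbb Z_p)$ for every odd prime $p$.*

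Such $f$ exist for every $d\ge 4$, by Dirichlet's theorem and the Chinese remainder theorem. They are separable by (N). The theorem follows from 1.2.1 and the next proposition.

**4.1.2. Proposition.** *If $f$ satisfies one of the four congruences, then the Jacobian of $C:y^2=f(x)$ over $\mathbb Q_q$ has the corresponding type. Moreover $C(\mathbb Q_q)\ne\emptyset$.*

*Proof.* **Case (N).** The equation defines a regular stable model. Its special fibre is irreducible with one node. The points at infinity are rational.

**Case (Y).** The model is again regular and stable. Its special fibre consists of the two lines $y=\pm h(x)$, defined over $\mathbb F_q$, which meet at the $d+1$ roots of $h$. So $X_v$ is the lattice of vectors of sum zero in the permutation module $\mathbb Z^{d+1}$, and $\det m_v=d+1$. Frobenius permutes the roots with odd order and without fixed points. So its trace on $X_v$ is $-1$. The points at infinity are rational.

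**Case (C$_\ell$).** Mod $q$ the equation is $y^2=x^\ell\prod_i(x-i^2)^2$. This is a rational curve with a unibranch singular point at $x=0$ and with $r$ nodes. The nodes have thickness $1$. Their branches are defined over $\mathbb F_q$, because $(i^2)^\ell$ is a square.

Put $\pi:=q^{1/2\ell}$, $x=\pi^2x_1$ and $y=\pi^\ell y_1$. In these coordinates the reduction is
$$y_1^2=(r!)^4(x_1^\ell-1),$$
a smooth curve of genus $(\ell-1)/2$. So $C$ has a semistable reduction formed by two curves meeting at one point: this smooth curve, and the rational curve with $r$ nodes.

Inertia acts trivially on the second curve. On the first it acts through $(x_1,y_1)\mapsto(\zeta x_1,-y_1)$, with $\zeta$ of order $\ell$. This automorphism has characteristic polynomial $\Phi_\ell(-x)$. The $r$ loops of the dual graph form an orthonormal basis of $X_v$ fixed by $D_v$. Finally, by Hensel's lemma the simple branch point at infinity mod $q$ lifts to a rational point.

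**Case (W).** Write $f=(1+2x)h^2+32g$ with $g\in\mathbb Z_2[x]$. As $f(0)\equiv1\pmod8$, there is a rational point above $x=0$.

The roots $a$ of $h$ lie in an unramified extension of $\mathbb Q_2$ and are distinct mod $2$. As $f\equiv h^2\pmod2$, each disc $|x-a|<1$ contains two branch points, and the last two branch points lie in $|x|>1$. For $|2|^{5/2}<|x-a|<1$ we have $|f|=|h|^2\ne0$. So the two branch points near $a$ satisfy $|x-a|\le|2|^{5/2}$.

On the annulus $\mathcal A_a:\ |2|^{3/2}<|x-a|<|2|$ we write
$$f=(1+2a)\,h^2\cdot\Bigl(1+\frac{2(x-a)}{1+2a}\Bigr)\Bigl(1+\frac{32g}{(1+2x)h^2}\Bigr).$$
Both brackets have the form $1+u$ with $|u|<|4|$. So they have square roots given by the binomial series. Hence the preimage of $\mathcal A_a$ in the Berkovich curve $C^{\rm an}$ over $\mathbb C_2$ consists of two disjoint annuli $\mathcal A_{a,c}$. They are indexed, Galois equivariantly, by the two square roots $c$ of $1+2a$.

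The complement of the annuli $\mathcal A_a$ in the projective line consists of $d$ closed discs and one connected outer region. Each of these pieces contains a branch point, so its preimage in $C^{\rm an}$ is connected.

Let $\mathcal G$ be the graph with a central vertex, a vertex for each $a$, and two edges $(a,\pm c)$ joining the latter to the former. We map $C^{\rm an}$ to $\mathcal G$ by collapsing each of the connected preimages to a vertex, and by sending $\mathcal A_{a,c}$ onto the edge $(a,c)$ through $|x-a|$. This is a continuous, Galois equivariant surjection with connected fibres. So it induces a surjection
$$H_1(C^{\rm an},\mathbb Z)\to H_1(\mathcal G,\mathbb Z)\cong\mathbb Z^d.$$
The source is $X_v$ by [3, §4.3], and so is free of rank at most $d$. Hence the surjection is an isomorphism.

Thus $X_v$ has a basis of loops indexed by the roots $a$. The group $D_v$ permutes them transitively up to sign. On the loop of $a$, the group $I_v$ acts by the quadratic character of $\sqrt{1+2a}$. For $a\ne a'$ we have
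$$(1+2a)(1+2a')\equiv1+2(a+a')\not\equiv1\pmod4.$$
In an unramified extension of $\mathbb Q_2$, a square that is $1$ mod $2$ is $1$ mod $4$. So the $d$ characters are pairwise distinct. $\square$

**4.1.3. Example.** For $d=4$ one can take $h=x^4+x+1$ in (W), and the following primes.

| Congruence | Primes $q$ |
|---|---|
| (C$_3$) | $11,\ 29$ |
| (C$_5$) | $13,\ 23$ |
| (C$_7$) | $17,\ 19$ |
| (N) | $31,\ 37$ |
| (Y), with $h=x^5-2$ | $41,\ 61$ |

**4.2. Trigonal curves.** A hyperelliptic Jacobian of dimension $d\ge3$ is never surjective mod $2$. So we now transfer the local types to the curves $C_F$. Let $\mathcal V^\circ\subset\mathcal V$ be the locus where $C_F$ is smooth. Let $H$ be the $\mathbb Z$-scheme of tricanonically embedded stable curves of genus $d$ [6], and let $H^\circ$ be its locus of smooth curves.

**4.2.1. Lemma.** *Having a given type is an open condition on $H^\circ(\mathbb Q_q)$, and hence on $\mathcal V^\circ(\mathbb Q_q)$.*

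*Proof.* Let $z\in H^\circ(\mathbb Q_q)$. Let $k/\mathbb Q_q$ be a finite Galois extension over which its curve has stable reduction. Then $gz\in H(O_k)$ for some $g\in PGL_{5d-5}(k)$. By uniqueness of stable models, $c_\sigma:=g\,\sigma(g)^{-1}$ lies in $PGL_{5d-5}(O_k)$ for every $\sigma\in\mathrm{Gal}(k/\mathbb Q_q)$. The element $\sigma$ acts on the special fibre as $c_\sigma\circ\sigma$.

If $z'\in H^\circ(\mathbb Q_q)$ is close to $z$, then $gz'$ is integral and is congruent to $gz$ modulo a large power of $q$. So the two stable models have the same special fibre, the same Galois action on it, and the same thicknesses. $\square$

**4.2.2. Lemma.** *Let $C$ be a hyperelliptic curve of genus $d$ over $\mathbb Q_q$ with a rational point $P$. If its Jacobian has one of the types, then $J_F$ has the same type for some $F\in\mathcal V^\circ(\mathbb Q_q)$.*

*Proof.* Let $G$ be the scheme of pencils of degree $3$ on the universal pointed curve over $H^\circ_{\mathbb Q_q}$. It is smooth, since the moduli stack of curves with such a pencil is smooth, of dimension $2d+1$ [2, Ch. XXI, §6].

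In that stack, the pencils with a base point form a locus of dimension $2d$. A pencil without base point is a triple cover of $\mathbb P^1$. Its Tschirnhausen bundle is $\mathcal O(n)\oplus\mathcal O(n+s')$, with $s'\ge0$ and $2n+s'=d+2$. By Maroni's count, the covers with a given $s'\ge2$ form a locus of dimension at most $2d+2-s'$ (see [7]). So the triple covers with $s'=s$ form a dense open subscheme $G'\subset G$.

The hyperelliptic pencil with base point $P$ gives a point of $G(\mathbb Q_q)$. As $G$ is smooth, this point is a limit of points of $G'(\mathbb Q_q)$. By 4.2.1, nearby points have the same type. Finally, a triple cover with Tschirnhausen bundle $\mathcal E$ is defined by a section of $\mathrm{Sym}^3\mathcal E\otimes\det\mathcal E^{-1}$ [17]. For $s'=s$, such a section is an element of $\mathcal V(\mathbb Q_q)$. $\square$

For the next two lemmas we use the reducible members $F=xR$, where $R$ lies in the space defined like $\mathcal V$ with $e-1$ in place of $e$. For general $R$, the curve $C_R$ is smooth and connected of genus $d-2$, and it meets the line $x=0$ transversally in three points. We then call $C_F$ a *tripod*.

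**4.2.3. Lemma.** *For every large prime $q$, there is $F\in\mathcal V^\circ(\mathbb Q_q)$ such that $J_F$ has type Y.*

*Proof.* As $q\to\infty$, the proportion of $R$ over $\mathbb F_q$ that give a tripod tends to $1$. The proportion for which $R(0,y)$ is an irreducible cubic tends to $1/3$. Choose $R$ with both properties, lift it to $\mathbb Z_q$, and put $F:=xR+q$. This is a regular stable model. So $X_v$ is the lattice of vectors of sum zero in $\mathbb Z^3$, with $\det m_v=3$. Frobenius acts on it with order $3$ and trace $-1$. $\square$

The following fact is known (see [14]); we include a short proof.

**4.2.4. Lemma.** *The geometric monodromy group $\Gamma$ of $J_F[2]$ over $\mathcal V^\circ_{\mathbb C}$ is $Sp_{2d}(\mathbb F_2)$.*

*Proof.* As $e\ge1$, the linear system $\mathcal V$ is very ample, and the surface is simply connected. By Lefschetz theory [13], the vanishing cycles span $H_1(C_F,\mathbb F_2)$ and are conjugate under $\Gamma$, and their transvections generate $\Gamma$. So $\Gamma$ is irreducible. By McLaughlin's classification over $\mathbb F_2$ [16], there are three possibilities. The group $\Gamma$ equals $Sp_{2d}(\mathbb F_2)$, or it preserves a quadratic form whose polar form is the intersection pairing, or it lies in $S_{2d+2}$ acting on even subsets modulo complements.

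The system $\mathcal V$ separates the three nodes of a tripod, so it smooths them independently. Hence $\Gamma$ contains three transvections whose centres $\delta_1,\delta_2,\delta_3$ are pairwise orthogonal and have sum zero.

An invariant quadratic form would take the value $1$ on each $\delta_i$, and the value $0$ on $\delta_1+\delta_2=\delta_3$. In $S_{2d+2}$, with $2d+2\ge8$, the transvections are the transpositions, and the centres of three disjoint transpositions are linearly independent. So only the first possibility remains. $\square$

**4.3. Proof of 1.3.1.** Fix an odd integer to be avoided. We choose pairwise distinct primes $q$ not dividing it, together with nonempty open sets $\Omega_q\subset\mathcal V^\circ(\mathbb Q_q)$.

- For $q=2$, let $\Omega_2$ be the set of $F$ of type W.
- For each other type, choose two large primes $q$, which are primitive roots mod $\ell$ in the case of C$_\ell$. Let $\Omega_q$ be the set of $F$ of that type.
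- For each conjugacy class of $Sp_{2d}(\mathbb F_2)$, choose one large prime $q$. Let $\Omega_q$ be the set of $F$ such that $C_F$ has good reduction and Frobenius acts on $J_F[2]$ through that class.

The sets of the first two kinds are open and nonempty by 4.1.2 and 4.2.1–4.2.3. Those of the third kind are open by the proof of 4.2.1. They are nonempty for large $q$ by 4.2.4 and the Chebotarev theorem over finite fields, as in Ekedahl's argument [8].

Each $\Omega_q$ is stable under nonzero scalars. So it contains a residue class of $\mathcal V(\mathbb Z_q)$ modulo a positive power of $q$. The Chinese remainder theorem combines these classes into one class $F_0$ mod $M$.

Let $E$ and $F$ be as in the theorem. Then $C_F$ is smooth, and $J_F$ has the places required in 1.2.1 (b). The image of $\mathrm{Gal}(E)$ in $Sp_{2d}(\mathbb F_2)$ meets every conjugacy class, so it is the whole group by Jordan's lemma. Now 1.2.1 (b) applies. $\square$

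**4.4. Proof of 1.3.2.** (a) Let $M_0$ be the product of the primes dividing $M$. For $t\in\mathbb Q$, the number $t/(t^2-M_0)$ is defined and is integral at every $q\mid M$. Apply $t\mapsto Mt/(t^2-M_0)$ to each coordinate of $\mathcal V$, and add $F_0$. This is a dominant rational map from $\mathcal V_{\mathbb Q}$ to itself. It sends every rational point to a point satisfying the hypothesis of 1.3.1. We pull back the family $C_F$ along it.

(b) The scheme $H^\circ$ is smooth and surjective over $\mathbb Z[1/M]$, with geometrically irreducible generic fibre [6]. The conditions used in 4.3 define nonempty open subsets of $H^\circ(\mathbb Q_q)$ for $q\mid M$. We can shrink the one for $q=2$ so that it avoids any given proper closed subvariety.

As no condition is imposed at the archimedean place, Moret-Bailly's theorem [18, Théorème 1.3] applies. It gives a number field $E$ in which all $q\mid M$ split completely, and a point of $H^\circ(O_E[1/M])$ lying in these open sets. The last paragraph of 4.3 applies to the corresponding Jacobian. $\square$

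**4.5. Remarks.** **(a)** The proof of 1.2.1 uses nothing about the places above $p$. It uses neither Faltings' theorems nor isogeny estimates. This is why no dependence on $E$ or on the height appears.

**(b)** For a fixed $A$ with arbitrary Mumford–Tate group, maximality of the image for $p\gg0$ is a theorem of Hui and Larsen [11]. Our method needs the degenerations of 1.2, so it does not apply to families with potentially good reduction everywhere.

## References

[1] S. Anni and V. Dokchitser, *Constructing hyperelliptic curves with surjective Galois representations*, Trans. Amer. Math. Soc. **373** (2020).

[2] E. Arbarello, M. Cornalba and P. Griffiths, *Geometry of algebraic curves, Vol. II*, Springer, 2011.

[3] V. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, Amer. Math. Soc., 1990.

[4] S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron models*, Springer, 1990.

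[5] A. Cadoret and B. Moonen, *Integral and adelic aspects of the Mumford–Tate conjecture*, arXiv:1508.06426.

[6] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS **36** (1969).

[7] A. Deopurkar and A. Patel, *The Picard rank conjecture for the Hurwitz spaces of degree up to five*, Algebra Number Theory **9** (2015).

[8] T. Ekedahl, *An effective version of Hilbert's irreducibility theorem*, Séminaire de Théorie des Nombres, Paris 1988–1989, Birkhäuser, 1990.

[9] A. Grothendieck, *Groupes de monodromie en géométrie algébrique* (SGA 7 I), Lecture Notes in Math. **288**, Springer, 1972.

[10] C. Hall, *An open-image theorem for a general class of abelian varieties*, Bull. Lond. Math. Soc. **43** (2011).

[11] C. Y. Hui and M. Larsen, *Maximality of Galois actions for abelian and hyper-Kähler varieties*, Duke Math. J. **169** (2020).

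[12] C. Khare, M. Larsen and G. Savin, *Functoriality and the inverse Galois problem*, Compos. Math. **144** (2008).

[13] K. Lamotke, *The topology of complex projective varieties after S. Lefschetz*, Topology **20** (1981).

[14] A. Landesman, A. Swaminathan, J. Tao and Y. Xu, *Surjectivity of Galois representations in rational families of abelian varieties*, Algebra Number Theory **13** (2019).

[15] J. McLaughlin, *Some groups generated by transvections*, Arch. Math. **18** (1967).

[16] J. McLaughlin, *Some subgroups of $SL_n(\mathbb F_2)$*, Illinois J. Math. **13** (1969).

[17] R. Miranda, *Triple covers in algebraic geometry*, Amer. J. Math. **107** (1985).

[18] L. Moret-Bailly, *Groupes de Picard et problèmes de Skolem II*, Ann. Sci. École Norm. Sup. **22** (1989).

[19] OpenAI, *The Mumford–Tate conjecture for abelian varieties*, preprint, December 11, 2026 (as cited in arXiv:2612.21001).

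[20] J.-P. Serre, *Propriétés galoisiennes des points d'ordre fini des courbes elliptiques*, Invent. Math. **15** (1972).

[21] A. Vasiu, *Surjectivity criteria for $p$-adic representations, Part II*, Manuscripta Math. **114** (2004).

[22] D. Zywina, *An explicit Jacobian of dimension 3 with maximal Galois action*, preprint, 2015.
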